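\documentclass{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Polydisks in half integer ellipsoids]{A short proof of the sharp obstruction to embedding polydisks into half integer ellipsoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Digiosia, Nelson, Ning, Weiler, and Yang that inclusion is the best symplectic embedding of a short polydisk $P(a,1)$ into a half integer ellipsoid $E(bc,c)$. As in their proof, the only outside input is the Hutchings criterion. We test it on a convex generator with two edges, for which one lattice point count disposes of all nontrivial factorizations. The auxiliary prime disappears, and for $b=p/2$ the range of $a$ grows to $1\le a\le (p+3)/6$.
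\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Hutchings \cite{H} used embedded contact homology (ECH) to give a combinatorial condition which must hold whenever one convex toric domain embeds symplectically into another. One chooses a lattice path $\Lambda'$ adapted to the target. The criterion returns a second path $\Lambda$, together with matching factorizations of the two. To obstruct an embedding one has to exclude every such factorization, and the labor involved depends heavily on the choice of $\Lambda'$.

For the ellipsoid $E(pc/2,c)$, Digiosia, Nelson, Ning, Weiler, and Yang \cite{DNNWY} take $\Lambda'$ to be the straight path $e_{p,2}^{d_0}$ with $d_0$ prime. In Section \ref{sec:proof} we take $\Lambda'=e_{1,0}^k e_{p,2}$, which consists of $k$ horizontal steps and one slanted step. If this path does not factor, the horizontal steps force $c$ to be large. If it does factor, a horizontal step must split off, and then the ECH index determines one intercept of the path matched with the slanted step. That intercept gives the sharp bound. In Section \ref{sec:extend} we show that the same computation handles arbitrary ellipsoids, given a stronger published form of the criterion.

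\subsection{Embeddings of polydisks into ellipsoids}

For real numbers $a,b\ge 1$ and $c>0$, consider the following subsets of $\mathbb{C}^2$ with the standard symplectic form:
\begin{align*}
P(a,1)&=\{(z_1,z_2) : \pi|z_1|^2\le a,\ \pi|z_2|^2\le 1\},\\
E(bc,c)&=\{(z_1,z_2) : \pi|z_1|^2+b\,\pi|z_2|^2\le bc\}.
\end{align*}
The polydisk is a subset of the ellipsoid exactly when $a+b\le bc$, that is, when $c\ge 1+a/b$. The question is whether some other symplectic embedding allows a smaller $c$. Hind and Lisi \cite{HL} showed that none does for $a=2$ and $b=1$. Hutchings \cite[Thm.~1.5]{H} showed the same for $a\le 2$ and every integer $b$. The main theorem of \cite{DNNWY} treats half integers.

\begin{theorem}[{\cite[Thm.~1.6]{DNNWY}}]\label{thm:old}
Suppose that $d_0\ge 3$ is prime, that $b=p/2$ with $p\ge 4d_0+1$ odd, and that $1\le a\le (2d_0-1)/d_0$. For $c>0$, a symplectic embedding of $P(a,1)$ into $E(bc,c)$ exists if and only if $a+b\le bc$.
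\end{theorem}

We prove it in the following stronger form.

\begin{theorem}\label{thm:main}
Suppose that $b=p/2$ with $p\ge 3$ odd, and that $1\le a\le (p+3)/6$. For $c>0$, a symplectic embedding of $P(a,1)$ into $E(bc,c)$ exists if and only if $a+b\le bc$.
\end{theorem}

Theorem \ref{thm:old} is a special case, since its hypotheses give $p\ge 13$ and hence $a<2<(p+3)/6$.

\begin{remark}\label{rem:companions}
There are two companion results in \cite{DNNWY}. Their Theorem 1.8 has $a\le 4/3$ and $p\ge 3$, and their Theorem 1.9 has $a\le 3/2$ and $p\ge 7$. Theorem \ref{thm:main} contains both, apart from the case $p=3$ of the first, which we treat in Section \ref{sec:three}.
\end{remark}

\subsection{Comparison with earlier proofs}

The proof in \cite[\S 2]{DNNWY} sorts the factorizations of $e_{p,2}^{d_0}$ into three types. The trivial factorization is excluded by two estimates on an intercept of $\Lambda$. The intermediate ones are excluded by finding a common elliptic orbit and using that $d_0$ is prime. The full factorization is excluded by listing the candidates and computing their indices. Our proof starts from the same criterion and needs none of these steps. It does not use the condition on common elliptic orbits, and it never evaluates the index of a path with a slanted edge.

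Hind and Zhang used Lagrangian tori to treat integers $b\ge 2$ when $c\le 2$ \cite{HZ1}. They have recently obtained the sharp obstruction for every real $b\ge 1$ when $c<2$ \cite[Thm.~C]{HZ2}. That result covers all the embedding statements in this paper, so our contribution is the proof. Their route passes through intersection theorems for Lagrangian tori, proved by neck stretching in \cite{HK} and \cite{HZ2}, and through a computation of a polydisk shape invariant which they quote from joint work with Ahn and Kerman. The argument below requires no holomorphic curve analysis beyond what is already in the general criterion of \cite{H}.

Our method is adapted from Hutchings' treatment of embeddings between two polydisks \cite[\S 2.5]{H}, which tests the criterion on $e_{1,0}^d e_{0,1}^2$. The two observations in Lemma \ref{lem:index} come from Steps 1 and 3 of that argument. What we add is the choice of $e_{1,0}^k e_{p,q}$ for an ellipsoid target and the resulting Proposition \ref{prop:key}. The paths $e_{1,0}^k e_{p,2}$ do appear in the list of minimal generators in \cite[Prop.~3.13]{DNNWY}. Whether the generators on that list other than $e_{p,2}^d$ yield obstructions is left open in \cite[Rem.~3.14]{DNNWY}.

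\subsection{Review of the Hutchings criterion}

We recall the notions of \cite[\S 1.3]{H}, specialized to our domain and target.

\begin{definition}
A \emph{convex generator} is a polygonal path $\Lambda$ in the closed first quadrant, with vertices in $\mathbb{Z}^2$, running from a point $(0,y(\Lambda))$ to a point $(x(\Lambda),0)$. It is required to be the graph of a nonincreasing concave function, possibly followed by a vertical edge. Every edge carries a label `$e$' or `$h$', and edges parallel to an axis carry the label `$e$'. The path may lie on an axis or be a single point.
\end{definition}

We record a convex generator as a commutative formal product, with one symbol $e_{u,v}$ for each primitive step $(u,-v)$ along the path. On an edge labeled `$h$', one of these symbols is changed to $h_{u,v}$. Generators which share no symbol $h_{u,v}$ are multiplied by multiplying their formal products.

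Write $m(\Lambda)$ for the number of primitive steps and $h(\Lambda)$ for the number of edges labeled `$h$'. Write $L(\Lambda)$ for the number of lattice points in the closed region bounded by $\Lambda$ and the axes. The \emph{ECH index} of $\Lambda$ is
\[
I(\Lambda)=2(L(\Lambda)-1)-h(\Lambda).
\]
Its \emph{actions} with respect to $P(a,1)$ and $E(bc,c)$ are
\[
A_P(\Lambda)=x(\Lambda)+a\,y(\Lambda),\qquad
A_E(\Lambda)=c\max_{(u,v)\in\Lambda}(u+bv).
\]

\begin{definition}\label{def:le}
Let $\Lambda'$ be a convex generator whose labels are all `$e$'. It is \emph{minimal} for $E(bc,c)$ if every other generator with the same index and with all labels `$e$' has strictly larger action $A_E$. For any convex generator $\Lambda$, the notation $\Lambda\le\Lambda'$ means that the following hold:
\begin{itemize}
\item (index) $I(\Lambda)=I(\Lambda')$;
\item (action) $A_P(\Lambda)\le A_E(\Lambda')$;
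\item (genus) $x(\Lambda)+y(\Lambda)-h(\Lambda)/2\ge x(\Lambda')+y(\Lambda')+m(\Lambda')-1$.
\end{itemize}
\end{definition}

We state only the part of the criterion that we use.

\begin{theorem}[{\cite[Thm.~1.19]{H}}]\label{thm:criterion}
Assume that $P(a,1)$ embeds symplectically into $E(bc,c)$ and that $\Lambda'$ is minimal for $E(bc,c)$. Then there are a convex generator $\Lambda$ and factorizations $\Lambda=\Lambda_1\cdots\Lambda_n$ and $\Lambda'=\Lambda'_1\cdots\Lambda'_n$ with
\begin{enumerate}[\em (i)]
\item $\Lambda_i\le\Lambda'_i$ for every $i$;
\item $I(\Lambda_i\Lambda_j)=I(\Lambda'_i\Lambda'_j)$ whenever $i\ne j$.
\end{enumerate}
\end{theorem}

If some $\Lambda'_i$ is the empty product, then so is $\Lambda_i$, by the action inequality. We always discard such factors.

\section{Obstructing embeddings of polydisks into ellipsoids}\label{sec:proof}

In Section \ref{sec:index} we make two observations about the index. In Section \ref{sec:factor} we use them to bound $c$ from any factorization of $e_{1,0}^k e_{p,q}$. In Section \ref{sec:mainproof} we choose $k$ and obtain Theorem \ref{thm:main}.

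\subsection{The ECH index and horizontal steps}\label{sec:index}

\begin{lemma}[{cf.\ \cite[\S 2.5]{H}}]\label{lem:index}
Let $\Lambda$ be a convex generator, and abbreviate $x=x(\Lambda)$, $y=y(\Lambda)$, $h=h(\Lambda)$.
\begin{enumerate}[\em (i)]
\item $I(e_{1,0}\Lambda)=I(\Lambda)+2(y+1)$ and $I(e_{0,1}\Lambda)=I(\Lambda)+2(x+1)$.
\item If $\Lambda\le e_{1,0}^d$ with $d\ge 1$, then $d=1$ and $\Lambda$ is $e_{1,0}$ or $e_{0,1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Multiplying by $e_{1,0}$ adds one lattice point to each of the $y+1$ rows of the enclosed region. Multiplying by $e_{0,1}$ adds one to each of its $x+1$ columns. Neither operation changes $h$.

(ii) The enclosed region has $x+y+1$ lattice points on the axes. The index and genus conditions therefore give
\[
2d=I(\Lambda)\ge 2(x+y-h/2)\ge 2(2d-1).
\]
Hence $d=1$ and $x+y-h/2=1$. Each edge labeled `$h$' contributes at least $2$ to $x+y$, so $3h/2\le 1$. Thus $h=0$ and $x+y=1$.
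\end{proof}

\subsection{Restrictions from the factorizations}\label{sec:factor}

Only $q=2$ is needed for Theorem \ref{thm:main}, but the argument is the same for every $q$.

\begin{proposition}\label{prop:key}
Let $a\ge 1$, let $b=p/q$ with $p\ge q\ge 1$ coprime, and let $k\ge 0$ be an integer. If the conclusion of Theorem \ref{thm:criterion} holds for $\Lambda'=e_{1,0}^k e_{p,q}$, then
\[
c\ge 1+\min\left\{\frac{a}{b},\ \frac{k+q}{k+p}\right\}.
\]
\end{proposition}

\begin{proof}
Exactly one factor of $\Lambda'$ contains $e_{p,q}$, say $\Lambda'_1=e_{1,0}^j e_{p,q}$ with $0\le j\le k$. This factor has intercepts $j+p$ and $q$, it has $j+1$ primitive steps, and its action is $c(j+p)$. Put $x=x(\Lambda_1)$ and $y=y(\Lambda_1)$. The genus and action inequalities for $\Lambda_1\le\Lambda'_1$ give
\begin{equation}\label{eq:two}
x+y\ge 2j+p+q,\qquad x+ay\le c(j+p).
\end{equation}
Eliminating $x$, we obtain
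\begin{equation}\label{eq:c}
c\ge 1+\frac{j+q+(a-1)y}{j+p}.
\end{equation}

If $n=1$, then $j=k$, and \eqref{eq:c} gives $c\ge 1+(k+q)/(k+p)$.

If $n\ge 2$, then $\Lambda'_2$ is a positive power of $e_{1,0}$. By Lemma \ref{lem:index}(ii), $\Lambda'_2=e_{1,0}$ and $\Lambda_2$ is $e_{1,0}$ or $e_{0,1}$. The index equalities in Theorem \ref{thm:criterion} and Lemma \ref{lem:index}(i) yield
\[
I(\Lambda_1\Lambda_2)-I(\Lambda_1)=I(\Lambda'_1\Lambda'_2)-I(\Lambda'_1)=2(q+1).
\]
By Lemma \ref{lem:index}(i) again, the left side is $2(y+1)$ or $2(x+1)$. So either $y=q$, or else $x=q$ and then $y\ge p\ge q$ by \eqref{eq:two}. Substituting $y\ge q$ into \eqref{eq:c} gives
\[
c\ge 1+\frac{j+aq}{j+p}\ge 1+\min\left\{1,\ \frac{aq}{p}\right\}.
\]
This suffices, because $aq/p=a/b$ and $(k+q)/(k+p)\le 1$.
\end{proof}

\subsection{Proof of the main result}\label{sec:mainproof}

\begin{proof}[Proof of Theorems \ref{thm:old} and \ref{thm:main}]
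If $a+b\le bc$, then inclusion is an embedding. Conversely, suppose that an embedding exists. Put $k=(p-1)/2$ and $\Lambda'=e_{1,0}^k e_{p,2}$.

We check that $\Lambda'$ is minimal, as in \cite[Lem.~2.1(a)]{H}. Let $T$ be the triangle $\{u,v\ge 0,\ u+bv\le k+p\}$. Its height is less than $3$, since $k<b$ and $p=2b$. The region enclosed by $\Lambda'$ is $T\cap\{v\le 2\}$, so it contains every lattice point of $T$. Any generator with action $A_E$ at most $A_E(\Lambda')=c(k+p)$ lies in $T$. If it also has all labels `$e$' and the same index as $\Lambda'$, then it must enclose every lattice point of $T$. The region enclosed by a generator is the convex hull of its lattice points, so this generator equals $\Lambda'$.

Thus Theorem \ref{thm:criterion} applies to $\Lambda'$. The hypothesis $a\le (p+3)/6$ gives
\[
\frac{k+2}{k+p}=\frac{p+3}{3p-1}>\frac{p+3}{3p}\ge\frac{2a}{p}=\frac{a}{b}.
\]
Proposition \ref{prop:key} with $q=2$ now shows that $c\ge 1+a/b$.
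\end{proof}

\section{Extending Theorem \ref{thm:main}}\label{sec:extend}

The proof of the main theorem is complete and uses nothing from this section. In Section \ref{sec:real} we pass to arbitrary real $b$. In Section \ref{sec:three} we return to the case left over in Remark \ref{rem:companions}.

\subsection{Arbitrary ellipsoids}\label{sec:real}

Minimality was the only constraint on $k$ in Section \ref{sec:mainproof}, and it is known to be unnecessary. Hutchings \cite[Rem.~1.20 and App.~A]{H} reduced the next statement to a description of the ECH differential, his Conjecture A.3. Choi \cite{C} then proved that conjecture.

\begin{theorem}[Hutchings, Choi]\label{thm:choi}
Theorem \ref{thm:criterion} holds for every convex generator $\Lambda'$ whose labels are all `$e$', whether or not it is minimal.
\end{theorem}

We may therefore let $k$ tend to infinity, as is done for polydisk targets in \cite[Rem.~2.3]{H}. This recovers the obstruction of Hind and Zhang \cite[Thm.~C(i)]{HZ2}.

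\begin{theorem}\label{thm:real}
Let $a,b\ge 1$ be real. If $P(a,1)$ embeds symplectically into $E(bc,c)$, then $c\ge\min\{2,\,1+a/b\}$. In particular, for $1\le a\le b$ an embedding exists if and only if $a+b\le bc$.
\end{theorem}

\begin{proof}
Let $p/q\ge b$ be a fraction in lowest terms, so that $E(bc,c)\subset E(pc/q,c)$. By Theorem \ref{thm:choi} and Proposition \ref{prop:key},
\[
c\ge 1+\min\left\{\frac{aq}{p},\ \frac{k+q}{k+p}\right\}\qquad\text{for every } k\ge 0.
\]
Let $k\to\infty$, and then let $p/q$ decrease to $b$.
\end{proof}

The bound in Proposition \ref{prop:key} never exceeds $2$, so it does not decide whether inclusion is optimal when $a>b$.

\subsection{The ellipsoid $E(3c/2,c)$}\label{sec:three}

Theorem \ref{thm:real} includes the case $b=3/2$, $a\le 4/3$. We also give a direct check, so that all three embedding theorems of \cite{DNNWY} are derived here from Theorem \ref{thm:criterion} alone. It follows their argument, with $e_{3,2}^2$ in place of $e_{3,2}^3$.

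\begin{proposition}
If $1\le a\le 4/3$ and $P(a,1)$ embeds symplectically into $E(3c/2,c)$, then $3c\ge 3+2a$.
\end{proposition}

\begin{proof}
Suppose that $3c<3+2a$. The generator $\Lambda'=e_{3,2}^2$ encloses the whole triangle $\{u,v\ge 0,\ u+3v/2\le 6\}$, so it is minimal by the argument of Section \ref{sec:mainproof}. Counting lattice points gives $I(e_{3,2})=12$ and $I(e_{3,2}^2)=36$. Apply Theorem \ref{thm:criterion}.

If $n=1$, the intercepts of $\Lambda$ satisfy $x+y\ge 11$ and $x+ay<6+4a\le 10+a$. This forces $y=0$ and $x=11$. Then $I(\Lambda)=22\ne 36$.

If $n=2$, then $\Lambda_i\le e_{3,2}$ for $i=1,2$, so each $\Lambda_i$ satisfies
\[
5\le x+y-h/2\le x+y\le x+ay<3+2a<6.
\]
Hence $x+y=5$ and $h=0$. Also $(a-1)y<2(a-1)$, so $y\le 1$. The only such generator of index $12$ is $e_{1,0}e_{3,1}$. Its square encloses $9+6+3=18$ lattice points, so $I(\Lambda_1\Lambda_2)=34\ne 36$. Both cases contradict Theorem \ref{thm:criterion}.
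\end{proof}

\end{document}
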